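# A short proof of the He–Ren–Zhang theorems on Donsker's delta functionals and Euler densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Ren and Zhang estimated the difference of two localized Donsker delta functionals of fractional regularity. They deduced a convergence rate for the density of the Euler scheme of a path-dependent SDE. We give short proofs of both theorems. The first follows by induction from one integration by parts identity. The argument saves a full derivative in the comparison estimate, weakens the hypotheses, and improves the Euler rate.

## 1. Known results and what is new

We work on a Wiener space with Cameron–Martin space $\mathfrak H$, derivative $D$, divergence $D^*$, and $L=-D^*D$. Integrability exponents lie in $(1,\infty)$, and $p^*=p/(p-1)$.

- $\mathbb D^p_t$ has norm $\|V\|_{t,p}=\|(1-L)^{t/2}V\|_p$. We put $\mathbb D_t^{\infty-}=\bigcap_p\mathbb D_t^p$ and $L^{\infty-}=\mathbb D_0^{\infty-}$.
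- $\mathcal L^a_t$ is the Bessel potential space on $\mathbb R^d$, with norm $|u|_{t,a}=\|(1-\Delta)^{t/2}u\|_{L^a}$.
- For an $\mathbb R^d$-valued $F$, the Malliavin matrix is $\Sigma_F=(\langle DF^i,DF^j\rangle)$.
- $p_{F,G}$ is the signed measure $g\mapsto E[Gg(F)]$, identified with its density when it has one.
- $g_y=(1-\Delta)^{\beta/2}\delta_y$.

### Previous results

The paper [HRZ] has two main results.

**The comparison theorem** [HRZ, Theorem 4.1]. Let $\delta=k+\theta$, with $k\ge0$ an integer and $0<\theta\le1$, and let $F_1,F_2\in\mathbb D^{\infty-}_{2+\delta}(\mathbb R^d)$. Let $H,H_1,H_2\in\mathbb D^{\infty-}_{k+2}$ take values in $[0,1]$, with $H_1=1$ on $\{H\ne0\}$ and $H_2=1$ on $\{H_1\ne0\}$. Assume that $D\ln H_2$ has all moments under $H_2\,dP$, and that both $1/\det\Sigma_{F_\nu}$ have all moments on $\{H_2\neq0\}$. Suppose that $\beta>0$, $p<p'<p''$, and
$$r_1>\frac{pp'}{p'-p},\qquad r_2>r_3=\frac{p'p''}{p''-p'},\qquad \beta+d\Big(1-\frac1{p''}\Big)<\delta'<\delta,\qquad \delta'\le\alpha-1 .$$
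Then, with $Z=F_1-F_2$,
$$\|Hg_y(F_1)-Hg_y(F_2)\|_{-\alpha,p}\le C\big(\|Z\|_{2+\delta',r_1}+\|Z\|_{1,r_2}+\|Z\|_{\delta',r_3}\big).\tag{1}$$

**The Euler theorem** [HRZ, Theorem 5.10]. Consider a uniformly elliptic path-dependent SDE whose coefficients have smoothness $2+\delta$ in the sense of real interpolation. If $G\in\mathbb D^q_\alpha$ and $0<\beta<\alpha\wedge(1+\delta)-1-d/q$, then the $n$-step Euler scheme satisfies
$$\|p_{X_n(t),G}-p_{X(t),G}\|_{C^\beta}=O(n^{-\theta/2})\qquad\text{along } n=4^j .$$
The theorem also allows weights $G_j\to G$.

These results build on Watanabe [W] and Bally–Caramellino [BC1, BC2]. Related later work includes integer-order comparison estimates [BC3], total variation estimates under weak nondegeneracy [KZ], and boundedness of a single density at low fractional regularity [Z]. I know of no later proof of either theorem.

### New results

**Theorem 1.** Let $s\ge1$ be real, $F_1,F_2\in\mathbb D^{\infty-}_{s+1}(\mathbb R^d)$, and $K\in\mathbb D_s^{\infty-}$ with $0\le K\le1$. Assume that $K/\det\Sigma_{F_\nu}\in L^{\infty-}$ for $\nu=1,2$, where $0/0=0$. There is an integer $N=N(s,d)$ such that, for all $G\in\mathbb D^q_s$,
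$$|p_{F_\nu,K^NG}|_{s,a}\le C\|G\|_{s,q}\qquad\text{if }\ \tfrac1q<\tfrac1a<1,\tag{2}$$
$$|p_{F_1,K^NG}-p_{F_2,K^NG}|_{s-1,a}\le C\|G\|_{s,q}\|F_1-F_2\|_{s,r}\qquad\text{if }\ \tfrac1q+\tfrac1r<\tfrac1a<1.\tag{3}$$
The constant depends only on $s$, $d$, the exponents, and upper bounds for finitely many of the norms in the hypotheses.

**Corollary 2.** Suppose in addition that $H\in\mathbb D_s^{\infty-}$ and $KH=H$. Let $q=p^*$, $\frac1q+\frac1r<1$, and $0\le\beta<s-1-d(\frac1q+\frac1r)$. Then
$$\sup_y\|Hg_y(F_1)-Hg_y(F_2)\|_{-s,p}\le C\|F_1-F_2\|_{s,r}.$$

To recover (1), take $K=H_1$, $s=1+\delta'\le\alpha$ and $r=r_1$, and note that $\frac1q+\frac1{r_1}<1-\frac1{p'}<1-\frac1{p''}$. Thus **the right side of (1) can be replaced by the single term $C\|Z\|_{1+\delta',r_1}$**. The cutoff $H_2$ and its logarithmic derivative are not needed. The corollary also contains [HRZ, Theorem 4.10], on rougher cutoffs, without the loss of regularity incurred there.

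Theorem 3 in Section 4 proves the Euler theorem for every $n$ and for Hölder coefficients. It raises the exponent $\theta$ to at least $\theta+(1-\theta)^2$.

### What makes the proof shorter

The proof in [HRZ] first develops a localized real-interpolation calculus. It then estimates iterated Malliavin weights and the difference of two inverse Malliavin matrices. Finally, it introduces further cutoffs to keep the segment from $F_1$ to $F_2$ nondegenerate. We replace these steps with three observations.

1. At orders $s\ge1$, the ordinary chain rule gives the fractional regularity of a reciprocal.
2. The maximal function bounds $g(F_1)-g(F_2)$ using only the endpoints of the segment. Taguchi, Tanaka and Yuasa [TTY] used this device for strong error estimates.
3. Integrating by parts along the vector field of $F_1$ alone gives a recursion for the difference of the densities, identity (8). Using a single vector field is familiar from total variation estimates such as those in [BKZ]. Here we iterate it.

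No result of [HRZ] and no density estimate is quoted in the proofs.

## 2. Standard tools

**Wiener space.** The following facts hold also for Hilbert-valued functionals [N, §1.5; Sh]. For integers $j\ge0$, the norm $\|V\|_{j,p}$ is equivalent to $\sum_{i\le j}\|D^iV\|_p$. For all real $t$, the operators $D$ and $D^*$ are bounded from order $t+1$ to order $t$, and $(\mathbb D_t^p)'=\mathbb D_{-t}^{p^*}$. Since $(1-L)V=V+D^*DV$, it follows that
$$V\in\mathbb D_t^p\ \text{ and }\ DV\in\mathbb D^p_t(\mathfrak H)\quad\Longrightarrow\quad V\in\mathbb D^p_{t+1}.\tag{4}$$

For fixed $p$, the complexified spaces $\mathbb D_t^p$ form a complex interpolation scale, because $1-L$ has bounded imaginary powers [St2; T, §1.15.3]. Leibniz's rule at integer orders and bilinear interpolation [BL, Theorem 4.4.1] give the usual product estimate
$$\|UV\|_{t,c}\le C\|U\|_{t,q}\|V\|_{t,r},\qquad t\ge0,\quad \tfrac1q+\tfrac1r\le\tfrac1c<1.\tag{5}$$
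The same estimate holds for inner products. In particular, $\mathbb D_t^{\infty-}$ is an algebra.

**Euclidean space** [St1; BL, Chapter 6]. For fixed $a$, the spaces $\mathcal L_t^a$ form a complex interpolation scale. The Schwartz space $\mathcal S$ is dense in them, and $(\mathcal L_t^a)'=\mathcal L_{-t}^{a^*}$. Moreover,
$$|u|_{t+1,a}\asymp|u|_{t,a}+\sum_i|\partial_iu|_{t,a},\qquad\qquad \mathcal L_t^a\subset C^\beta\ \text{ if }\ 0\le\beta<t-d/a.\tag{6}$$

The Hardy–Littlewood maximal operator $M$ is bounded on $L^a$. For $g\in\mathcal S$ and all $x,y$, one has [H]
$$|g(x)-g(y)|\le C_d\,|x-y|\,\big(M|\nabla g|(x)+M|\nabla g|(y)\big).\tag{M}$$

## 3. The comparison theorem

### Proof of Theorem 1

Let $F$ denote either $F_1$ or $F_2$, and put $Z=F_1-F_2$.

**Step 1. Vector fields.** Put $J=\det\Sigma_F\in\mathbb D_s^{\infty-}$ and $R_n=K^n/J\in L^{\infty-}$ for $n\geq1$. Differentiate $K^{2n}/(J+\varepsilon)$ and let $\varepsilon\downarrow0$. Dominated convergence and the closedness of $D$ give
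$$R_{2n}=K^nR_n,\qquad DR_{2n}=2R_n\,D(K^n)-R_n^2\,DJ .$$
By (4) and (5), if $R_n\in\mathbb D_t^{\infty-}$ and $0\le t\le s-1$, then $R_{2n}\in\mathbb D_{t+1}^{\infty-}$. Induction on $j$, with $t=j\wedge(s-1)$, gives $R_{2^j}\in\mathbb D^{\infty-}_{j\wedge s}$.

Take $n=2^{\lceil s\rceil}$ and set $U_i=R_n\sum_j(\operatorname{adj}\Sigma_F)_{ij}DF^j$. After renaming $K^n$ as $K$, we have
$$U_i\in\mathbb D_s^{\infty-}(\mathfrak H),\qquad\langle DF^j,U_i\rangle=K\delta_{ij}.$$

**Step 2. Integration by parts.** Write
$$T_F^NG=p_{F,K^NG},\qquad S^N=T^N_{F_1}-T^N_{F_2}.$$
For $V\in\mathbb D_1^{\infty-}$, the duality between $D(K^{N+1}V)$ and $GU_i$ reads
$$E\big[K^{N+1}G\langle DV,U_i\rangle\big]=E\big[K^NV\,A_iG\big],$$
where
$$A_iG=K\,D^*(GU_i)-(N+1)\,G\,\langle DK,U_i\rangle .$$
By (5), the map $A_i:\mathbb D^q_{t+1}\to\mathbb D^{\tilde q}_t$ is bounded for $0\le t\le s-1$ and $\tilde q<q$. Taking $V=g(F)$ with $g\in\mathcal S$ gives
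$$\partial_iT_F^{N+2}G=-T_F^NA_iG.\tag{7}$$

Now use the $U_i$ and $A_i$ of $F_1$, and take $V=g(F_1)-g(F_2)$. Since $DF_2=DF_1-DZ$,
$$\langle DV,U_i\rangle=K\big(\partial_ig(F_1)-\partial_ig(F_2)\big)+\sum_j\partial_jg(F_2)\langle DZ^j,U_i\rangle .$$
Therefore
$$\boxed{\ \partial_iS^{N+2}G=-S^NA_iG-\sum_j\partial_j\,T_{F_2}^{N+1}\big(G\langle DZ^j,U_i\rangle\big).\ }\tag{8}$$

**Step 3. A bounded density.** We use a self-bounding argument in the spirit of [Sh, BC1]. Let $\phi\in C_c^\infty$ be a probability density, and put $\rho(x)=E[K^{2d+2}\phi(x-F)]$. By (7) with $N=2d$ and Hölder's inequality,
$$|\partial_i\rho(x)|^{d+1}=\big|E[K^{2d}(A_i1)\,\phi(x-F)]\big|^{d+1}\le\rho(x)^d\,E\big[|A_i1|^{d+1}\phi(x-F)\big].$$
Integrate in $x$. Using the embedding $\mathcal L_1^{d+1}\subset L^\infty$ and $\int\rho\le1$, we get
$$\|\rho\|_\infty^{d+1}\le C\int\big(\rho^{d+1}+|\nabla\rho|^{d+1}\big)\le C\|\rho\|_\infty^d .$$
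So $\|\rho\|_\infty\le C$, independently of $\phi$. Letting $\phi\to\delta_0$ shows that $p_{F,K^{2d+2}}$ has a density bounded by $C$. Hence, for Borel $h$ and every exponent $c$,
$$\|K^Nh(F)\|_c\le C\|h\|_{L^c},\qquad N\ge2d+2.\tag{9}$$

**Step 4. Induction on the order.** For $0\le t\le s$, let $\mathbf P(t)$ be the assertion that
$$|T_F^NG|_{t,a}\le C\|G\|_{t,q},\qquad |S^NG|_{t-1,a}\le C\|G\|_{t,q}\|Z\|_{s,r}$$
for all $N\ge2d+2+2\lceil t\rceil$ and all exponents allowed in (2) and (3), respectively. We must prove $\mathbf P(s)$.

*$\mathbf P(0)$ holds.* Let $g\in\mathcal S$. By (9),
$$|E[K^NGg(F)]|\le C\|G\|_a\|g\|_{L^{a^*}}.$$
By (M), and (9) with $h=M|\nabla g|$,
$$\big|E[K^NG(g(F_1)-g(F_2))]\big|\le C\|GZ\|_a\|\nabla g\|_{L^{a^*}}\le C\|G\|_q\|Z\|_r\,|g|_{1,a^*}.$$
Duality gives $\mathbf P(0)$.

*$\mathbf P(t)$ implies $\mathbf P(t+1)$ when $t\le s-1$.* By (6), (7) and (8),
$$|T_F^{N+2}G|_{t+1,a}\le C|T_F^{N+2}G|_{t,a}+C\sum_i|T_F^NA_iG|_{t,a},$$
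$$|S^{N+2}G|_{t,a}\le C|S^{N+2}G|_{t-1,a}+C\sum_i|S^NA_iG|_{t-1,a}+C\sum_{i,j}\big|T_{F_2}^{N+1}(G\langle DZ^j,U_i\rangle)\big|_{t,a}.$$
Apply $\mathbf P(t)$ to every term on the right. For the terms containing $A_iG$, use an admissible exponent $\tilde q<q$ and the bound $\|A_iG\|_{t,\tilde q}\le C\|G\|_{t+1,q}$. For the last sum, choose $c$ with $\frac1q+\frac1r<\frac1c<\frac1a$. Then (5) gives
$$\|G\langle DZ^j,U_i\rangle\|_{t,c}\le C\|G\|_{t,q}\|Z\|_{t+1,r}\le C\|G\|_{t+1,q}\|Z\|_{s,r}.$$
This proves $\mathbf P(t+1)$.

In particular $\mathbf P(1)$ holds. The maps $T_F^N$ and $S^N$ are linear in $G$, so interpolation gives $\mathbf P(t)$ for all $t\in[0,1]$. Starting from $t=s-\lfloor s\rfloor$ and taking unit steps, we reach $\mathbf P(s)$. ∎

### Proof of Corollary 2

Choose $a$ with $\frac1q+\frac1r<\frac1a<1$ and $\beta+d/a<s-1$. We have $K^NHG=HG$, and $\|HG\|_{s,\tilde q}\le C\|G\|_{s,q}$ for $\tilde q<q$. Apply Theorem 1 to $HG$, with $\tilde q$ close to $q$, and take the supremum over $\|G\|_{s,q}\le1$. For $g\in\mathcal S$ this gives
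$$\|Hg(F_\nu)\|_{-s,p}\le C|g|_{-s,a^*},\qquad\|Hg(F_1)-Hg(F_2)\|_{-s,p}\le C|g|_{1-s,a^*}\|Z\|_{s,r}.$$
The first bound defines $Hg(F_\nu)$ for $g\in\mathcal L^{a^*}_{-s}$ by continuous extension, which is Watanabe's definition. The second bound then extends to all $g\in\mathcal L^{a^*}_{1-s}$. Finally, $\mathcal L^a_{s-1-\beta}\subset C^0$ by (6), so duality gives $\sup_y|g_y|_{1-s,a^*}<\infty$. ∎

## 4. The Euler scheme

### Setting and statement

Fix an integer $k\ge0$ and $0<\theta\le1$. Put $\delta=k+\theta$ and $\ell=k+2$. Let $W$ be an $m$-dimensional Brownian motion, and write $\overline W(u)=(u,W(u))$ and $f=(b,\sigma)$. The equation and its Euler scheme on $[0,T]$ are
$$X(t)=x+\int_0^tf(u,X)\,d\overline W(u),\qquad X_n(t)=x+\int_0^tf(\underline u,X_n)\,d\overline W(u),$$
where $\underline u=\frac Tn\lfloor nu/T\rfloor$. The coefficient $f$ is measurable on $[0,T]\times C([0,T];\mathbb R^d)$. It satisfies $f(u,\psi)=f(u,\psi^u)$, where $\psi^u=\psi(\cdot\wedge u)$.

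Derivatives of a path functional $\varphi$ are understood as in [KS, HRZ]. Thus $\varphi^{(j)}(\psi)$ is a bounded linear map on $C([0,T]^j;(\mathbb R^d)^{\otimes j})$, that is, a finite array of measures, and it depends continuously on $\psi$. Its value on $h_1\otimes\dots\otimes h_j$ is the mixed derivative in those directions. We assume the following.

- **(H1)** $\|f^{(j)}(u,\psi)\|\le\Lambda$ for $0\le j\le\ell$, and $\|f^{(\ell)}(u,\psi)-f^{(\ell)}(u,\chi)\|\le\Lambda\|\psi-\chi\|_\infty^\theta$.
- **(H2)** $\sigma\sigma^*\ge c_0I$ for some $c_0>0$.
- **(H3)** For $v\le u$, the derivatives of orders $0,\dots,\ell$ of $\psi\mapsto f(u,\psi^v)-f(v,\psi)$ have norm at most $\Lambda(u-v)^{1/2}(1+\|\psi\|_\infty)$.

These conditions follow from hypotheses (A.II) and (A.IV) of [HRZ]. Condition (H2) is part of (A.II), and (H3) is the time condition of (A.IV) restricted to stopped paths and directions. For (H1), note that (A.IV) bounds $f(u,\cdot)$ in the real interpolation space $(C_b^\ell,C_b^{\ell+1})_{\theta,p}$, uniformly in $u$. Hence, with $\eta=\|\psi-\chi\|_\infty$,
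$$\|f^{(\ell)}(u,\psi)-f^{(\ell)}(u,\chi)\|\le\inf_{f(u,\cdot)=f_0+f_1}\big(2\|f_0\|_{C_b^\ell}+\eta\|f_1\|_{C_b^{\ell+1}}\big)\le C\eta^\theta .$$

**Theorem 3.** Assume (H1)–(H3). Let $0<t\le T$ and $0<\beta<\alpha\wedge(1+\delta)-1-d/q$. Put $\kappa=1$ if $\beta+d/q<k$, and $\kappa=\theta+(1-\theta)^2$ otherwise. Then, for all $n\ge1$ and $G,G'\in\mathbb D^q_\alpha$, both densities below belong to $C^\beta$, and
$$\|p_{X_n(t),G'}-p_{X(t),G}\|_{C^\beta}\le C\big(n^{-\kappa/2}\|G\|_{\alpha,q}+\|G'-G\|_{\alpha,q}\big).$$

Since $\kappa\ge\theta$, taking $n=4^j$ gives every assertion of [HRZ, Theorem 5.10]. The value $t=0$ must be excluded there too, since $X(0)=x$ has no density.

The derivative saved in Theorem 1 matters here. Estimate (1) requires convergence at order $2+\delta'$, whereas under (A.IV) the statement of [HRZ, Theorem 5.9] supplies order $1+\delta'$. Theorem 1 requires only the latter order.

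### Basic estimates

From now on $p\ge2$ and $0\le j\le\ell$. Put $\theta_j=1$ for $j<\ell$, and $\theta_\ell=\theta$. For a process $Y$, set
$$[Y]_{j,p,t}=\sum_{i\le j}\Big\|\sup_{u\le t}|D^iY(u)|\Big\|_p,\qquad [Y]_{-1,p,t}=0 .$$
Call an adapted process $Y$ *regular* if $Y,DY,\dots,D^\ell Y$ have continuous paths and $[Y]_{\ell,p,T}<\infty$ for all $p$.

For adapted $\xi$ one has
$$D\int_0^t\xi\,d\overline W=\int_0^tD\xi\,d\overline W+1_{[0,t]}\,\xi^W,$$
where $\xi^W$ is the coefficient of $dW$ [N, §1.3]. Iterating, and applying the Hilbert-valued Burkholder inequality and Minkowski's inequality, gives
$$\Big[\int_0^\cdot\xi\,d\overline W\Big]_{j,p,t}^2\le C\int_0^t\|\xi(u)\|_{j,p}^2\,du.\tag{10}$$

For regular $Y$ and $j\ge1$, the chain rule is a sum over the partitions $\pi$ of $\{1,\dots,j\}$:
$$D^j\varphi(Y)=\sum_\pi\varphi^{(|\pi|)}(Y)\Big[\bigotimes_{B\in\pi}D^{|B|}Y\Big].\tag{11}$$
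It follows from the finite-dimensional rule by polygonal approximation of $Y$; see also [KS]. Since $\varphi^{(i)}(Y)$ is a measure, each term is bounded by $C\|\varphi^{(|\pi|)}(Y)\|\prod_B\sup|D^{|B|}Y|$. Only the one-block partition involves $D^jY$, and it does so linearly. Thus (H1) gives, for regular $Y$ and $\tilde Y$,
$$\|f(u,Y)\|_{j,p}\le C[Y]_{j,p,u}+C\big(1+[Y]_{j-1,\ell p,u}\big)^\ell,\tag{12}$$
$$\|f(u,Y)-f(u,\tilde Y)\|_{j,p}\le C[Y-\tilde Y]_{j,p,u}+C[Y-\tilde Y]_{j-1,2p,u}^{\theta_j}.\tag{13}$$

To obtain (13), subtract the two versions of (11) one factor at a time. The term $f^{(1)}(u,Y)[D^j(Y-\tilde Y)]$ gives the first summand. Every other term contains either $D^i(Y-\tilde Y)$ with $i<j$, or $f^{(i)}(u,Y)-f^{(i)}(u,\tilde Y)$ with $i\le j$. The latter has norm at most $C\sup_{[0,u]}|Y-\tilde Y|^{\theta_j}$. The remaining factors have all moments, so Cauchy–Schwarz gives the second summand. The constant in (13) depends on the regularity bounds of $Y$ and $\tilde Y$.

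### One stability lemma

Part (b) of the next lemma yields both the fractional smoothness and the Euler error.

**Lemma 4.** Assume only (H1) and (H2). The following statements hold, with constants that depend on $f$ only through $\Lambda$ and $c_0$.

**(a)** $X$ is regular.

**(b)** Let $Y=x+\int_0^\cdot f(u,Y)\,d\overline W+R$ be regular, possibly on a Wiener space carrying a further independent Brownian motion. Suppose that $\varepsilon\le1$ and $[R]_{j,p,T}\le C_p\varepsilon^{\theta_j}$ for all $j,p$. Then $[X-Y]_{j,p,T}\le C'_p\varepsilon^{\theta_j}$ for all $j,p$. The constants depend on $Y$ only through its regularity bounds and the $C_p$.

**(c)** $\|X(t)\|_{\ell+\vartheta,p}\le C$ for $0<\vartheta<\theta$.

**(d)** $\|1/\det\Sigma_{X(t)}\|_p\le C$ for each fixed $t>0$.

*Proof.* **(a)** Let $Y_i$ be the Picard iterates, with $Y_0=x$. Suppose they are bounded at order $j-1$ for every $p$. Then (10) and (12) give
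$$[Y_{i+1}]_{j,p,t}^2\le C+C\int_0^t[Y_i]_{j,p,u}^2\,du,$$
so they are bounded at order $j$. By induction, $f(u,Y_i)$ is bounded in $\mathbb D_\ell^p$, uniformly in $u$ and $i$. It converges in $L^p$ to $f(u,X)$, which obeys the same bound by weak compactness. Now apply (10) to the equation for $X$.

**(b)** Put $e_{j,p}(t)=[X-Y]_{j,p,t}$. By (10) and (13),
$$e_{j,p}(t)^2\le C\varepsilon^{2\theta_j}+Ce_{j-1,2p}(T)^{2\theta_j}+C\int_0^te_{j,p}(u)^2\,du .$$
By induction on $j$ we have $e_{j-1,2p}(T)\le C\varepsilon$. Gronwall's lemma completes the step.

**(c)** We use the coupling method of Geiss and Ylinen [GY], applied to path-dependent SDEs in [GZ]. Let $W'$ be an independent copy of $W$. For $\tau>0$ put
$$\varepsilon=(1-e^{-2\tau})^{1/2},\qquad \widetilde W=e^{-\tau}W+\varepsilon W'.$$
The solution $Y$ driven by $\widetilde W$ has the same regularity bounds as $X$. By (10) and (12), it satisfies the hypothesis of (b) with $R=\int_0^\cdot\sigma(u,Y)\,d(\widetilde W-W)$.

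Mehler's formula says that $E[Y(t)\mid W]=e^{\tau L}X(t)$, and conditioning on $W$ is bounded on $\mathbb D^p_\ell$. Hence
$$\|X(t)-e^{\tau L}X(t)\|_{\ell,p}\le C\min(1,\tau^{\theta/2}).$$
Therefore the integral
$$\int_0^\infty\big(X(t)-e^{-\tau}e^{\tau L}X(t)\big)\,\tau^{-1-\vartheta/2}\,d\tau$$
converges absolutely in $\mathbb D^p_\ell$. Projecting onto each Wiener chaos identifies it as $c_\vartheta(1-L)^{\vartheta/2}X(t)$, with $c_\vartheta>0$. This proves (c).

**(d)** This fact goes back to [KS]; we give the usual short-interval argument. For $0<\eta\le t$, put $\zeta(u)=1_{[t-\eta,t]}DX(u)\in\mathfrak H\otimes\mathbb R^d$. It vanishes for $u\le t-\eta$. For $t-\eta\le u\le t$,
$$\zeta(u)=1_{[t-\eta,u]}\,\sigma(\cdot,X)+Q(u),\qquad Q(u)=\int_{t-\eta}^uf^{(1)}(v,X)[\zeta]\,d\overline W(v).$$
The Burkholder and Gronwall inequalities give $\|\sup_{u\le t}|\zeta(u)|\|_p\le C\sqrt\eta$, and then $\|Q(t)\|_p\le C\eta$.

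By (H2), every unit vector $z$ satisfies
$$|z\cdot DX(t)|\ge|z\cdot\zeta(t)|\ge\sqrt{c_0\eta}-|Q(t)|.$$
So the least eigenvalue $\lambda$ of $\Sigma_{X(t)}$ satisfies
$$P(\lambda<c_0\eta/4)\le P\big(|Q(t)|>\sqrt{c_0\eta}/2\big)\le C\eta^{p/2}.$$
Since $p$ is arbitrary, $1/\lambda$ has all moments. ∎

### Proof of Theorem 3

The coefficient $(u,\psi)\mapsto f(\underline u,\psi)$ satisfies (H1) and (H2) with the same constants as $f$. Hence parts (a), (c) and (d) of Lemma 4 hold for $X_n$, uniformly in $n$.

Put $\varepsilon=n^{-1/2}$ and $v=\underline u$, and write
$$f(u,X_n)-f(v,X_n)=\big(f(u,X_n^u)-f(u,X_n^v)\big)+\big(f(u,X_n^v)-f(v,X_n)\big).$$
By (10) and (12), $[X_n^u-X_n^v]_{\ell,p,T}\le C\varepsilon$. Apply (13) to the first bracket, and (H3) with (11) to the second. This gives
$$\|f(u,X_n)-f(\underline u,X_n)\|_{j,p}\le C\varepsilon^{\theta_j}.$$
By (10), Lemma 4(b) therefore applies to $Y=X_n$. So $Z=X_n(t)-X(t)$ satisfies, for every $r$,
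$$\|Z\|_{k+1,r}\le C\varepsilon,\qquad\|Z\|_{k+2,r}\le C\varepsilon^\theta.\tag{14}$$

Choose $s$ with
$$1+\beta+d/q<s<\alpha\wedge(1+\delta),$$
taking $s\le k+1$ if $\beta+d/q<k$. Put $\omega=(s-k-1)^+$, so that $\omega<\theta$. Interpolation in (14) gives
$$\|Z\|_{s,r}\le C\varepsilon^{1-\omega(1-\theta)}\le C\varepsilon^\kappa .$$

Since $s+1<\ell+\theta$, parts (c) and (d) show that Theorem 1 applies to $X_n(t)$ and $X(t)$ with $K=1$, uniformly in $n$. Choose $a<q$ with $\beta+d/a<s-1$, and then $r$ with $\frac1q+\frac1r<\frac1a$. By (2) and (6), both densities lie in $C^\beta$. Finally,
$$p_{X_n(t),G'}-p_{X(t),G}=p_{X_n(t),G'-G}+\big(p_{X_n(t),G}-p_{X(t),G}\big).$$
Estimate the first term by (2) and the second by (3), and use $\mathcal L^a_{s-1}\subset C^\beta$. ∎
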